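# Generalized Harish-Chandra modules with arbitrary minimal $\mathfrak k$-type: an equivalence with weight modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** To an algebraic reductive pair $(\mathfrak g,\mathfrak k)$ we attach an explicit closed subset of the nilpotent cone. We call a $\mathfrak g$-module degenerate if the variety of its annihilator lies in this subset. We prove that, modulo degenerate modules, the Zuckerman functor in the middle degree is an equivalence between a category of weight modules and the category of all $(\mathfrak g,\mathfrak k)$-modules of finite length and finite type. There is no restriction on the rank of $\mathfrak k$ or on the minimal $\mathfrak k$-type. The nondegenerate simple generalized Harish-Chandra modules are therefore classified by the parameters of Fernando and Mathieu. At a central character which admits no degenerate modules, we obtain all simple modules of finite type, their $\mathfrak k$-characters and their extensions, and we reconstruct them from $\mathfrak n$-cohomology.

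## Introduction

Let $\mathfrak g$ be a complex semisimple Lie algebra, and let $\mathfrak k$ be an algebraic subalgebra which is reductive in $\mathfrak g$. A *generalized Harish-Chandra module* is a $\mathfrak g$-module which decomposes into finite dimensional simple $\mathfrak k$-modules with finite multiplicities. The simple ones are known for symmetric pairs, see [V], [BB], and for Cartan subalgebras, by the work of S. Fernando [F] and O. Mathieu [M]. We show here that a large part of the classification problem for a general $\mathfrak k$ is equivalent to the problem solved by Fernando and Mathieu.

For general pairs, I. Penkov and G. Zuckerman [PZ1] constructed the fundamental series and classified the simple modules whose minimal $\mathfrak k$-type is generic. Their survey [PZ3] names the removal of genericity as the main open problem of the theory. For $\mathfrak k\simeq s\ell(2)$ they lowered the bound on the minimal $\mathfrak k$-type [PZ2]. With V. Serganova they then proved that the modules above this bound form a category equivalent to a truncated thick parabolic category $\mathcal O$ [PSZ]. In higher rank the non-generic $\mathfrak k$-types fill neighbourhoods of hyperplanes, and we know of no general classification which reaches them.

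Our condition is imposed on the annihilator, and all minimal $\mathfrak k$-types are allowed. The condition can be very mild. For $\mathfrak k=s\ell(3)$ in $\mathfrak g=s\ell(S^N\mathbf C^3)$, the space of central characters has dimension $N(N+3)/2$. Our classification is complete outside a countable union of subvarieties of dimension at most $N+3$. It includes families which lie outside the fundamental series and have more continuous parameters. We do not classify the degenerate modules, and for some pairs, including the symmetric pairs with non-abelian $\mathfrak k$, all modules of finite type are degenerate.

The central new point is an estimate on $\mathfrak n$-cohomology. Each time a parabolic subalgebra crosses a wall of $\mathfrak k$, the lowest degree of the cohomology rises enough to remove the corresponding Bruhat cell from a Mackey type formula. This is close in spirit to the perverse wall-crossing functors of [BL].

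Several other ideas are borrowed. To show that no simple module is missed, we use D. Vogan's method of minimal $\mathfrak k$-types [V], in the convex form due to J. Carmona [C]. We combine it with the Cohen–Macaulay modules of covariants and the zonotopes of M. Van den Bergh and Š. Špenko [VdB], [SV]. The comparison of dualities in that step was suggested by Bernstein's duality for $p$-adic groups and its analogue in [GY]. We also use projective functors [BG] and T. Mochizuki's decomposition theorem [Mo].

Section 0 fixes notation, and Section 1 states the results. Theorem 1 is proved in Section 2. Section 3 prepares the exhaustion argument, and Section 4 contains the proofs of Theorems 2–4. Examples are given in Section 5.

## 0. Conventions

The ground field is $\mathbf C$. We write $C^\cdot(\mathfrak l,X)$ and $C_\cdot(\mathfrak l,X)$ for the standard cochain and chain complexes of a Lie algebra $\mathfrak l$, and use similar notation for relative complexes.

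Let $\mathfrak l$ be reductive and $U=U(\mathfrak l)$. For a finitely generated module $X$, let $\mathcal V(X)$ be its associated variety and put $d(X)=\dim\mathcal V(X)$. For any module $X$ put $\mathcal V(\operatorname{Ann}X)=\mathcal V(U/\operatorname{Ann}X)$. We regard $E^j(X)=\operatorname{Ext}^j_U(X,U)$ as a left module.

For finitely generated $X$ we use the following standard facts ([Bj, Ch. 2], [KL, Ch. 9]):
$$\dim\mathcal V(\operatorname{Ann}X)\le 2d(X),\qquad \mathcal V(E^jX)\subset\mathcal V(X),\qquad d(E^jX)\le\dim\mathfrak l-j.\tag{1}$$
A simple module $X$ embeds in $E^jE^jX$ for $j=\dim\mathfrak l-d(X)$.

Let $G$ be the adjoint group of $\mathfrak g$. For a parabolic subalgebra $\mathfrak p=\mathfrak m\oplus\mathfrak n$ and an $\mathfrak m$-module $Y$, put $\operatorname{ind}_{\mathfrak p}Y=U(\mathfrak g)\otimes_{U(\mathfrak p)}Y$. If $Y$ is killed by an ideal of finite codimension in the center $Z_{U(\mathfrak m)}$, then
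$$\mathcal V(\operatorname{Ann}\operatorname{ind}_{\mathfrak p}Y)\subset G\cdot(\mathcal V(\operatorname{Ann}Y)+\mathfrak n).\tag{2}$$
Duflo's theorem reduces this to highest weight modules, for which see [BoB].

## 1. Statement of results

**1.1. Compatible parabolics and degenerate modules.** Fix a Borel subalgebra $\mathfrak t\oplus\mathfrak n_{\mathfrak k}$ of $\mathfrak k$, with Weyl group $W_{\mathfrak k}$ and half-sum of positive roots $\rho$. Put $s=\dim\mathfrak n_{\mathfrak k}$. Let $\mathfrak h\supset\mathfrak t$ be a Cartan subalgebra of $\mathfrak g$. The torus of $G$ with Lie algebra $\mathfrak t$ defines a character lattice and a real form $\mathfrak t_{\mathbf R}$. We identify $\mathfrak t_{\mathbf R}$ with its dual by the Killing form.

An element $\xi\in\mathfrak t_{\mathbf R}$ defines a *compatible parabolic subalgebra* $\mathfrak p_\xi=\mathfrak m_\xi\oplus\mathfrak n_\xi$. Here $\mathfrak m_\xi$ is the centralizer of $\xi$, and $\mathfrak n_\xi$ is the sum of the positive eigenspaces of $\operatorname{ad}\xi$. We call $\xi$ *singular* if a root of $\mathfrak k$ vanishes on it, and *strictly dominant* if $\mathfrak n_{\mathfrak k}\subset\mathfrak n_\xi$.

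Let $s(\xi)$ be the number of positive roots of $\mathfrak k$ vanishing on $\xi$. Let $r(\xi)$ be the rank of the set of $\mathfrak t$-weights of $\mathfrak m_\xi$. Then
$$\kappa(\xi)=2s(\xi)+r(\xi)$$
is the dimension of the projection of $\mathfrak k\cap\mathfrak m_\xi$ to $[\mathfrak m_\xi,\mathfrak m_\xi]$. At a general point of a wall of $\mathfrak k$ it equals $3$. Define
$$\mathcal E=\bigcup G\cdot(\overline{O}+\mathfrak n_\xi),$$
where $\xi$ runs over the singular elements and $O$ runs over the nilpotent orbits of $\mathfrak m_\xi$ with $\dim O\le2\kappa(\xi)$. This is a finite union of closures of induced nilpotent orbits.

A $\mathfrak g$-module $X$ is *degenerate* if $\mathcal V(\operatorname{Ann}X)\subset\mathcal E$. This property is preserved by subquotients, extensions, and tensor products with finite dimensional modules. A central character is *nondegenerate* if no simple module affording it is degenerate.

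**1.2. Two categories.** A $(\mathfrak g,\mathfrak k)$-*module* is a $\mathfrak g$-module which is a direct sum of finite dimensional simple $\mathfrak k$-modules. These are its $\mathfrak k$-*types*, and $V(\mu)$ denotes the one with highest weight $\mu$. The module has *finite type* if all multiplicities are finite.

Let $\mathcal F=\mathcal F(\mathfrak g,\mathfrak k)$ be the category of $(\mathfrak g,\mathfrak k)$-modules of finite length and finite type. Let $\mathcal A\subset\mathcal F(\mathfrak g,\mathfrak t)$ consist of the modules with $\mathfrak k$-integral weights on which $\mathfrak n_{\mathfrak k}$ acts locally nilpotently. We denote by $\overline{\mathcal F}$ and $\overline{\mathcal A}$ the Serre quotients by the degenerate modules.

The simple objects of $\mathcal A$ are known. Since $\mathfrak h$ commutes with $\mathfrak t$, they are $\mathfrak h$-weight modules with finite multiplicities. Such modules are classified, with their characters, in [F] and [M]. One of them has finite type over $\mathfrak t$ precisely when the cone spanned by the roots which act injectively contains no non-zero weight vanishing on $\mathfrak t$.

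**1.3. Vanishing of $\mathfrak n$-cohomology.** We call $\xi$ *adapted* to $A\in\mathcal F(\mathfrak g,\mathfrak t)$ if $\mathfrak n_\xi$ acts locally nilpotently on $A$ and the $\mathfrak t$-multiplicities are bounded on each eigenspace of $\xi$. Every simple $A$ has an adapted element, by Proposition 1 below.

**Theorem 1.** *Let $A\in\mathcal F(\mathfrak g,\mathfrak t)$ satisfy $\operatorname{Ext}^\cdot_{\mathfrak g}(X,A)=0$ for all degenerate $X$. Let $\xi,\xi'$ be non-singular, with $\xi'$ adapted to $A$. If $\ell>0$ root hyperplanes of $\mathfrak k$ separate $\xi$ from $\xi'$, then*
$$H^i(\mathfrak n_\xi,A)=0\qquad\text{for } i\le2\ell+1.$$

**1.4. The equivalence and the classification.** Let $\Gamma=\Gamma_{\mathfrak k,\mathfrak t}$ be the functor of $\mathfrak k$-finite vectors on $(\mathfrak g,\mathfrak t)$-modules.

**Theorem 2 (Equivalence theorem).** *The functors $R^i\Gamma$ map $\mathcal A$ to $\mathcal F$, and their values are degenerate for $i\ne s$. The functor $R^s\Gamma$ induces an equivalence of abelian categories*
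$$\overline{\mathcal A}\ \xrightarrow{\ \sim\ }\ \overline{\mathcal F}.$$

**Theorem 3 (Classification theorem).** *Let $L\in\mathcal A$ be simple and nondegenerate. Then $R^s\Gamma(L)$ is the direct sum of a nondegenerate simple module $M(L)$ and a degenerate module, and $\operatorname{Ann}M(L)=\operatorname{Ann}L$. Every nondegenerate simple $(\mathfrak g,\mathfrak k)$-module of finite type is isomorphic to $M(L)$ for exactly one such $L$, up to isomorphism.*

**1.5. Nondegenerate central characters.** The superscript $\theta$ indicates the subcategory of modules with generalized central character $\theta$.

**Theorem 4 (Reconstruction theorem).** *Let $\theta$ be nondegenerate.*

*a) On $\mathcal A^\theta$ we have $R^i\Gamma=0$ for $i\neq s$, and $R^s\Gamma:\mathcal A^\theta\to\mathcal F^\theta$ is an equivalence.*

*b) For simple $L\in\mathcal A^\theta$, the multiplicity of $V(\mu)$ in $M(L)$ is*
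$$\sum_{w,w'\in W_{\mathfrak k}}(-1)^{s+\ell(w)+\ell(w')}\dim L^{\,w(\mu+\rho)-w'\rho}.$$

*c) For such $L$ and strictly dominant $\xi$, we have $H^i(\mathfrak n_\xi,M(L))=0$ for $i<s$, and*
$$H^s(\mathfrak n_\xi,M(L))\cong L^{\mathfrak n_\xi}$$
*as $\mathfrak m_\xi$-modules. This module is non-zero for some strictly dominant $\xi$, and then $L$ is the unique simple quotient of $\operatorname{ind}_{\mathfrak p_\xi}H^s(\mathfrak n_\xi,M(L))$.*

The fundamental series of [PZ1] is $F^\cdot(\mathfrak p,E)=R^\cdot\Gamma(N_{\mathfrak p}(E))$. Here $\mathfrak p=\mathfrak m\oplus\mathfrak n$ is a minimal compatible parabolic subalgebra with $\mathfrak n\supset\mathfrak n_{\mathfrak k}$, and $E$ is a simple finite dimensional $\mathfrak p$-module. The module $N_{\mathfrak p}(E)$ is the dual generalized Verma module produced from $E\otimes\Lambda^{\dim\mathfrak n}\mathfrak n$.

**Corollary 1.** *Suppose that $N_{\mathfrak p}(E)$ has $\mathfrak k$-integral weights and a nondegenerate central character. Then $F^i(\mathfrak p,E)=0$ for $i\ne s$, and $F^s(\mathfrak p,E)$ has the same submodule lattice and composition multiplicities as $N_{\mathfrak p}(E)$. In particular its socle is simple, and its composition multiplicities are given by Kazhdan–Lusztig theory.*

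*Proof.* The twist of $N_{\mathfrak p}(E)$ by the longest element of $W_{\mathfrak k}$ lies in $\mathcal A$. This twist does not change the modules $R^i\Gamma$. Apply Theorem 4, a). ∎

## 2. $\mathfrak n$-cohomology

**2.1. Minimal $\mathfrak k$-types.** In this subsection and in 3.1–3.2 we allow $\mathfrak g$ to be reductive. The multiset of $\mathfrak t$-weights $\beta$ of $\mathfrak g/\mathfrak k$ is symmetric under $\beta\mapsto-\beta$. Put
$$\mathcal Z=\Big\{\tfrac12\sum_\beta c_\beta\beta\ \Big|\ 0\le c_\beta\le1\Big\},\qquad h(\xi)=\max_{z\in\mathcal Z}\langle z,\xi\rangle .$$

For a $\mathfrak k$-type $V(\mu)$ write $\operatorname{Re}\mu+\rho=z+\lambda(\mu)$, where $z$ is the nearest point of $\mathcal Z$. Equivalently, $\lambda(\mu)$ is the unique maximum point of the function
$$\xi\longmapsto\langle\operatorname{Re}\mu+\rho,\xi\rangle-h(\xi)-\tfrac12\Vert\xi\Vert^2,\tag{3}$$
whose maximum is $\frac12\Vert\lambda(\mu)\Vert^2$. The element $\lambda(\mu)$ is dominant, and $\langle z,\lambda(\mu)\rangle=h(\lambda(\mu))$. We call $V(\mu)$ *small* if $\lambda(\mu)=0$.

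Suppose that $\lambda=\lambda(\mu)\ne0$. Write $\mathfrak p_{-\lambda}=\mathfrak m\oplus\mathfrak n$, $\mathfrak k'=\mathfrak k\cap\mathfrak m$ and $s'=\dim(\mathfrak n\cap\mathfrak k)$. Let $2\rho'$ be the sum of the roots of $\mathfrak k$ which are positive on $\lambda$. By Kostant's theorem [Ko], the $\mathfrak k'$-types of $H^\cdot(\mathfrak n\cap\mathfrak k,V(\mu'))$ have highest weights
$$w(\mu'+\rho)-\rho+2\rho'\quad\text{in degree }s'-\ell(w),\tag{4}$$
where $w$ runs over the minimal coset representatives.

Let $\tau$ be the $\mathfrak k'$-type with highest weight $\mu+2\rho'$. The eigenvalue of $\lambda$ on $\tau$ has real part
$$c(\lambda)=\Vert\lambda\Vert^2+h(\lambda)+\langle\rho,\lambda\rangle .$$

**Lemma 1.** *Let $X$ be a bounded complex of $(\mathfrak g,\mathfrak k)$-modules. Suppose that $\Vert\lambda(\mu')\Vert\ge\Vert\lambda\Vert$ for every $\mathfrak k$-type $V(\mu')$ of its cohomology. Then, naturally in such $X$,*
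$$\operatorname{Hom}_{\mathfrak k'}(\tau,H^{i+s'}(\mathfrak n,X))\cong\operatorname{Hom}_{\mathfrak k}(V(\mu),H^i(X)).$$

*Proof.* Filter $C^\cdot(\mathfrak n,X)$ as in [V, 5.2] or [PZ1, Proposition 1]. The pieces have cohomology built from
$$\Lambda^j(\mathfrak n/\mathfrak n\cap\mathfrak k)^*\otimes H^\cdot(\mathfrak n\cap\mathfrak k,V(\mu')).$$
If $\tau$ occurs here, then (4) gives $w(\mu'+\rho)=\mu+\rho-\sigma$. Here $\sigma$ is the sum of a submultiset of $j$ weights $\beta$, all positive on $\lambda$.

The point $z$ maximizes $\lambda$ on $\mathcal Z$. Its coefficients therefore satisfy $c_\beta=1$ and $c_{-\beta}=0$ whenever $\langle\beta,\lambda\rangle>0$. Hence $z-\sigma\in\mathcal Z$.

If $j>0$, the point $z-\sigma$ does not maximize $\lambda$, so it is not the nearest point of $\mathcal Z$ to $z-\sigma+\lambda$. This gives $\Vert\lambda(\mu')\Vert<\Vert\lambda\Vert$, which is excluded. Thus $j=0$, $\mu'=\mu$ and $w=1$. Restriction of cochains to $\mathfrak n\cap\mathfrak k$ now gives the isomorphism. ∎

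**Corollary 2.** *Let $X$ be a $(\mathfrak g,\mathfrak k)$-module of finite type. Suppose that it is killed by an ideal of finite codimension in $Z_{U(\mathfrak g)}$, and that its weights lie in finitely many cosets of the character lattice.*

*a) Every non-zero subquotient of $X$ has a $\mathfrak k$-type with $\Vert\lambda(\mu)\Vert\le C$, where $C$ depends only on the central characters of $X$.*

*b) We have $X\in\mathcal F(\mathfrak g,\mathfrak k)$, and $H^i(\mathfrak n_\xi,X)\in\mathcal F(\mathfrak m_\xi,\mathfrak k\cap\mathfrak m_\xi)$ for all $i$ and $\xi$.*

*Proof.* In a non-zero subquotient choose $\mu$ with $\lambda=\lambda(\mu)$ of least norm. If $\lambda\neq0$, then $\tau$ occurs in the $\mathfrak n$-cohomology by Lemma 1. The Casselman–Osborne theorem [CO] gives $\Vert\lambda\Vert^2\le c(\lambda)\le C\Vert\lambda\Vert$. This proves a).

Only finitely many $\mathfrak k$-types of $X$ satisfy the bound, so $X$ has finite length. The modules $H^i(\mathfrak n_\xi,X)$ satisfy the same hypotheses for the Levi pair, by [CO] and the filtration used in Lemma 1. This proves b). ∎

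**2.2. Adapted elements.** The following is a form of Fernando's argument [F].

**Proposition 1.** *Every simple $L\in\mathcal F(\mathfrak g,\mathfrak t)$ has an adapted element. If $L\in\mathcal A$ is nondegenerate, this element can be chosen strictly dominant.*

*Proof.* Each $\mathfrak h$-root vector acts on $L$ injectively or locally nilpotently. Let $\Sigma$ be the set of $\mathfrak t$-weights of the injective ones, and let $Q$ be the cone spanned by $\Sigma$. The $\mathfrak t$-support of $L$ is stable under adding $\Sigma$. It lies in finitely many translates of $\mathbf N\Sigma$, as one sees from a Poincaré–Birkhoff–Witt basis with the locally nilpotent vectors on the right. In particular, the support determines $Q$.

Let $\Xi$ be the convex set of those $\xi$ which are non-positive on $Q$ and vanish there exactly on $Q\cap-Q$. Take $\xi\in\Xi$. The eigenvalues of $\xi$ have real parts bounded above, so $\mathfrak n_\xi$ acts locally nilpotently.

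The monoid generated by the elements of $\Sigma$ vanishing on $\xi$ is a group. By injectivity, the multiplicities of $L$ are constant on its cosets. Each eigenspace of $\xi$ meets finitely many cosets. Hence $\xi$ is adapted.

The top eigenspace $Y$ of $\xi$ is a simple $\mathfrak m_\xi$-module with bounded multiplicities, so $d(Y)\le r(\xi)$. Moreover, $L$ is a quotient of $\operatorname{ind}_{\mathfrak p_\xi}Y$. By (1) and (2), $L$ is degenerate if $\Xi$ contains a singular element.

Finally let $L\in\mathcal A$, and suppose that $\alpha(\xi)<0$ for a positive root $\alpha$ of $\mathfrak k$. Both root spaces $\mathfrak k^{\pm\alpha}$ then act locally nilpotently. The support, and hence $\Xi$, is stable under the reflection $s_\alpha$. So $\Xi$ contains the singular element $(\xi+s_\alpha\xi)/2$, and $L$ is degenerate. ∎

**2.3. Proof of Theorem 1.** Put $\xi_t=(1-t)\xi'+t\xi$ for $0\le t\le1$. Let $\delta(t)\in\mathbf N\cup\{\infty\}$ be the least $i$ with $H^i(\mathfrak n_{\xi_t},A)\ne0$.

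**Lemma 2.** *The function $\delta$ is non-decreasing.*

*Proof.* Let $t<t'$ and $\mathfrak a=\mathfrak n_{\xi_t}\cap\mathfrak n_{\xi_{t'}}$. Either nilradical is reached from $\mathfrak a$ by successively adjoining an $\mathfrak h$-root vector $x$ which normalizes the algebra obtained so far.

By the Hochschild–Serre sequence, such a step cannot lower the least degree of non-zero cohomology. If $x$ acts locally nilpotently on $A$, the least degree is unchanged, because $x$ then has a non-zero kernel on the lowest cohomology.

A weight which is positive on $\xi_t$ and non-positive on $\xi_{t'}$ is positive on $\xi'$. So all root vectors used to reach $\mathfrak n_{\xi_t}$ act locally nilpotently. The least degree for $\mathfrak a$ is therefore equal to $\delta(t)$, and it is at most $\delta(t')$. ∎

**Lemma 3.** *If $\eta=\xi_t$ is singular, then $\delta(t+\varepsilon)\ge\delta(t)+2s(\eta)+2$ for small $\varepsilon>0$.*

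*Proof.* We may assume that $\delta(t)<\infty$. Write
$$\mathfrak m=\mathfrak m_\eta=\overline{\mathfrak v}\oplus\mathfrak m_0\oplus\mathfrak v,\qquad \mathfrak v=\mathfrak m\cap\mathfrak n_\xi,\quad\overline{\mathfrak v}=\mathfrak m\cap\mathfrak n_{\xi'},\quad\mathfrak m_0=\mathfrak m_\xi\cap\mathfrak m_{\xi'}.$$
Put $U=U(\mathfrak m)$ and $C=C^\cdot(\mathfrak n_\eta,A)$. Then $H^\cdot(\mathfrak n_{\xi_{t+\varepsilon}},A)=H^\cdot(\mathfrak v,C)$. Each cohomology module $Y$ of $C$ has finite length, by Corollary 2.

We first show that
$$\dim(\mathcal V(Y)\cap\mathfrak v^\perp)\le e:=r(\eta)-1.\tag{5}$$
The algebra $\overline{\mathfrak v}$ acts locally nilpotently on $Y$, and each eigenspace of $\xi'$ in $Y$ has bounded multiplicities. Choose a good filtration stable under $\mathfrak t+\overline{\mathfrak v}$. Then $\operatorname{gr}Y/\mathfrak v\operatorname{gr}Y$ is finitely generated over $S(\mathfrak m_0)$.

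This module involves finitely many eigenvalues of $\xi'$, so its multiplicities are bounded. The dimension of its support is therefore at most the rank of the weights of $\mathfrak m_0$. This rank is less than $r(\eta)$, since the roots of $\mathfrak k\cap\mathfrak m$ do not vanish on $\xi'$. This proves (5).

Now consider the duality $\mathbb D=R\operatorname{Hom}_U(-,U)[\dim\mathfrak m]$. Let $N=H^{-j}(\mathbb DC)$ be the highest non-zero cohomology of $\mathbb DC$. The cohomology of $C$ begins in degree $\delta(t)$, so (1) gives
$$d(N)\le j-\delta(t).$$
Dualizing the truncation map $\mathbb DC\to N[j]$ gives a non-zero morphism $\mathbb DN[-j]\to C$.

Suppose that $d(N)\le\kappa(\eta)$. Each cohomology module $Y_0$ of $\mathbb DN$ is then finite over the center and satisfies $d(Y_0)\le\kappa(\eta)$. By (1) and (2), $\operatorname{ind}_{\mathfrak p_\eta}Y_0$ is degenerate. Hence
$$R\operatorname{Hom}_{\mathfrak m}(Y_0,C)=R\operatorname{Hom}_{\mathfrak g}(\operatorname{ind}_{\mathfrak p_\eta}Y_0,A)=0.$$
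This contradicts the existence of the non-zero morphism. Therefore $j\ge\delta(t)+\kappa(\eta)+1$.

Put $b=\dim\mathfrak m-\dim\mathfrak v$. The Koszul resolution gives $\mathbb D(U/U\mathfrak v)=(U/U\mathfrak v)[b]$, and so
$$H^i(\mathfrak v,C)=\operatorname{Ext}^i_U(U/U\mathfrak v,C)=\operatorname{Ext}_U^{i+b}(\mathbb DC,U/U\mathfrak v).$$
By (1), each cohomology module $N'$ of $\mathbb DC$ satisfies (5). Since $\operatorname{gr}(U/U\mathfrak v)$ is a polynomial ring of dimension $b$, the depth criterion gives
$$\operatorname{Ext}^p_{S(\mathfrak m)}(\operatorname{gr}N',\operatorname{gr}(U/U\mathfrak v))=0\qquad\text{for }p<b-e.$$
The same vanishing follows for $\operatorname{Ext}^p_U(N',U/U\mathfrak v)$. Consequently $H^i(\mathfrak v,C)=0$ for $i<j-e$. Finally, $j-e\ge\delta(t)+2s(\eta)+2$. ∎

The numbers $s(\eta)$ at the singular points of the segment add up to $\ell$, and there is at least one such point. Lemmas 2 and 3 give $\delta(1)\ge2\ell+2$. This proves Theorem 1. ∎

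## 3. Cohomological induction

**3.1. The functors.** Let $\mathfrak p=\mathfrak m\oplus\mathfrak n$ be compatible, $\mathfrak k'=\mathfrak k\cap\mathfrak m$ and $s'=\dim(\mathfrak n\cap\mathfrak k)$. Let $L\Pi$ be the derived Bernstein functor from $(\mathfrak g,\mathfrak k')$-modules to $(\mathfrak g,\mathfrak k)$-modules. It is given by the derived tensor product with the Hecke algebra.

We use its properties from [KV, Ch. II–III]. They are stated there for modules which integrate to a group. One reduces to that case by enlarging the center of $\mathfrak g$ and twisting by a character. Zuckerman duality reads
$$H^{-j}(L\Pi N)\cong R^{2s'-j}\Gamma_{\mathfrak k,\mathfrak k'}(N).\tag{6}$$
If $\mathfrak n\cap\mathfrak k$ acts locally nilpotently on $N$, then
$$R\operatorname{Hom}_{\mathfrak g,\mathfrak k}(L\Pi N,X)\cong R\operatorname{Hom}_{\mathfrak g,\mathfrak k'}(N,X).\tag{7}$$

In the general adjunction, $X$ is replaced on the right by the $\mathfrak k'$-finite part $\widehat X$ of the product of its isotypic components. By Kostant's theorem, $\widehat X/X$ has no $(\mathfrak n\cap\mathfrak k)$-cohomology. Since $N$ has a resolution by modules induced from locally finite $(\mathfrak p\cap\mathfrak k)$-modules, (7) follows.

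Put $I_{\mathfrak p}Y=L\Pi(\operatorname{ind}_{\mathfrak p}Y)$. By (7), $I_{\mathfrak p}$ is left adjoint to $C^\cdot(\mathfrak n,-)$. Filter $\operatorname{ind}_{\mathfrak p}Y$ by generalized Verma modules of $\mathfrak k$, as in the proof of the Blattner formula. This bounds the total multiplicity of $V(\mu)$ in $H^\cdot(I_{\mathfrak p}Y)$ by
$$\dim\operatorname{Hom}_{\mathfrak k'}\big(S^\cdot(\mathfrak g/(\mathfrak p+\mathfrak k))\otimes H^\cdot(Y),\ H^\cdot(\mathfrak n\cap\mathfrak k,V(\mu))\big).\tag{8}$$
With Corollary 2, it follows that $I_{\mathfrak p}Y$ has cohomology in $\mathcal F$ when $Y\in\mathcal F(\mathfrak m,\mathfrak k')$.

Let $\mathcal T(\mathfrak g,\mathfrak k)$ be the triangulated category generated by these complexes, for all $\mathfrak p=\mathfrak p_\xi$ with $\xi\ne0$.

**Proposition 2.** *A bounded complex $X$ whose cohomology lies in $\mathcal F$ and has no small $\mathfrak k$-types belongs to $\mathcal T(\mathfrak g,\mathfrak k)$.*

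*Proof.* Choose a value $\lambda$ of least norm among the $\lambda(\mu)$ occurring in $H^\cdot(X)$, and use the notation of 2.1. Let $Y$ be the direct summand of $C^\cdot(\mathfrak n,X)$ on which the eigenvalues of $\lambda$ have real part $c(\lambda)$. Adjunction gives a map $\epsilon:I_{\mathfrak p}Y\to X$.

Suppose that $V(\mu)$ contributes to (8). By (4),
$$\langle w(\operatorname{Re}\mu+\rho),\lambda\rangle\ge h(\lambda)+\Vert\lambda\Vert^2,$$
with equality only in symmetric degree $0$. Evaluate (3) at $w^{-1}\lambda$. We obtain $\Vert\lambda(\mu)\Vert\ge\Vert\lambda\Vert$, and equality forces $\lambda(\mu)=\lambda$, $w=1$ and symmetric degree $0$.

Now let $\lambda(\mu)=\lambda$. The multiplicity of $V(\mu)$ in $H^\cdot(I_{\mathfrak p}Y)$ is then at most that of $\tau$ in $H^\cdot(Y)$. By Lemma 1, the latter is the multiplicity of $V(\mu)$ in $H^\cdot(X)$.

The composite $Y\to C^\cdot(\mathfrak n,I_{\mathfrak p}Y)\to C^\cdot(\mathfrak n,X)$ is the inclusion. Lemma 1, applied to both complexes, shows that $\epsilon$ is surjective on the $V(\mu)$-isotypic cohomology. By the multiplicity bound it is bijective there.

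Passing to the cone of $\epsilon$ thus removes the value $\lambda$ and introduces only values of larger norm. It introduces no new central characters or cosets of weights. After finitely many steps no value of norm at most $C$ remains, and the cone is zero by Corollary 2. ∎

**3.2. Duality.** The modules $P(V)=U(\mathfrak g)\otimes_{U(\mathfrak k)}V$ are projective generators of the category of $(\mathfrak g,\mathfrak k)$-modules, which has finite global dimension. We have $E^jP(V)=P(V^*)$ for $j=\dim\mathfrak k$, and $E^jP(V)=0$ otherwise.

Applying $E^{\dim\mathfrak k}$ to projective resolutions therefore defines a duality $D$ on bounded complexes with finitely generated cohomology. As a complex of $\mathfrak g$-modules,
$$DX=R\operatorname{Hom}_{U(\mathfrak g)}(X,U(\mathfrak g))[\dim\mathfrak k].$$
Checking on projectives gives $R\operatorname{Hom}_{\mathfrak g,\mathfrak k}(X,Z)=C_\cdot(\mathfrak g,\mathfrak k;DX\otimes Z)$.

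A finitely generated $(\mathfrak g,\mathfrak k)$-module has finite type precisely when the $\mathfrak k$-invariants of positive degree vanish on its associated variety. Hence, by (1) and Corollary 2, $D$ preserves complexes with cohomology in $\mathcal F$.

**Lemma 4.** *The duality $D$ preserves $\mathcal T(\mathfrak g,\mathfrak k)$.*

*Proof.* Put $Y^\dagger=DY\otimes\Lambda^{\dim\mathfrak n}\mathfrak n^*[-\dim\mathfrak n]$, where $DY$ is taken for the Levi pair. Adjunction, Poincaré duality for $\mathfrak n$ and Shapiro's lemma give, naturally in $Z$,
$$\begin{aligned}R\operatorname{Hom}_{\mathfrak g,\mathfrak k}(I_{\mathfrak p}Y,Z)&=C_\cdot(\mathfrak m,\mathfrak k';DY\otimes C^\cdot(\mathfrak n,Z))\\&=C_\cdot(\mathfrak m,\mathfrak k';Y^\dagger\otimes C_\cdot(\mathfrak n,Z))\\&=C_\cdot(\mathfrak g,\mathfrak k;I_{\mathfrak p}Y^\dagger\otimes Z).\end{aligned}$$
Taking for $Z$ the Hecke algebra as a bimodule, we obtain $DI_{\mathfrak p}Y\cong I_{\mathfrak p}Y^\dagger$. ∎

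**3.3. Modules of large dimension.** From now on $\mathfrak g$ is again semisimple. We need the following theorem of Van den Bergh ([VdB]; see also [SV, §4.4]).

> Let $K$ be a connected reductive group, and let $W$ be a self-dual $K$-module with weights $\beta_i$. Suppose that $W$ has a closed orbit with finite stabilizer. If $\mu+2\rho=\sum a_i\beta_i$ with $-1<a_i\le0$, then $(V(\mu)^*\otimes S(W))^K$ is a maximal Cohen–Macaulay module over $S(W)^K$, or is zero.

**Proposition 3.** *Let $M\in\mathcal F$ be simple, with $d(M)>\dim\mathfrak k$. Then $M$ is a composition factor of $H^\cdot(I_{\mathfrak p_\xi}Y)$ for some $\xi\ne0$ and some simple $Y\in\mathcal F(\mathfrak m_\xi,\mathfrak k\cap\mathfrak m_\xi)$.*

*Proof.* Put $j=\dim\mathfrak g-d(M)$ and $X=E^jM$, so that $M\subset E^jX$. Fix a $\mathfrak k$-type $V$ of $M$.

*Step 1: an auxiliary pair.* Put $\mathfrak a=\mathfrak k\oplus\mathfrak g$ and $\mathfrak g'=\mathfrak g\oplus\mathfrak a$, and embed $\mathfrak k$ diagonally in $\mathfrak g'$. Regard $V$ as an $\mathfrak a$-module through the first summand. The module $X'=X\boxtimes V$ integrates to the connected subgroup $K\subset G$ with Lie algebra $\mathfrak k$. For $j'=j+\dim\mathfrak g$ we have
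$$H^{j'}(DX')=E^jX\boxtimes V^*.$$

The $K$-module $W=\mathfrak g'/\mathfrak k$ is $\mathfrak g\oplus\mathfrak g$. A pair of elements generating $\mathfrak g$ lies in no proper parabolic subalgebra. By the Hilbert–Mumford criterion, it has a closed $K$-orbit and a finite stabilizer. Thus $S(W)^K$ has dimension
$$d_0=2\dim\mathfrak g-\dim\mathfrak k>j'.$$

For the pair $(\mathfrak g',\mathfrak k)$ we have $\rho\in\frac12\mathcal Z$, because every root of $\mathfrak k$ occurs at least twice in $W$. Hence $\mu+2\rho\in\frac32\mathcal Z$ for every small $V(\mu)$, and Van den Bergh's theorem applies to all of them.

*Step 2: resolution by small types.* Let $P$ be the direct sum of the $\mathfrak g'$-modules $P(V(\mu))$ over the finitely many small representations of $K$. Put $H=\operatorname{End}P$ and $P_0=P(\mathbf C)$. The algebra $\operatorname{gr}H$ is finite over its central subalgebra $S(W)^K$. So $H$ is Noetherian, and each isotypic component of $P$ is finitely generated over $H$.

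The right $H$-module $N=\operatorname{Hom}(P,X')$ is finite dimensional. By Step 1, $\operatorname{gr}\operatorname{Hom}(P,P_0)$ admits a regular sequence of length $d_0$ in $S(W)^K$ which annihilates $\operatorname{gr}N$. This gives the graded version of
$$\operatorname{Ext}^i_H(N,\operatorname{Hom}(P,P_0))=0\qquad\text{for }i<d_0,\tag{9}$$
and hence (9) itself.

Complete the evaluation map to a triangle
$$N\otimes^L_HP\longrightarrow X'\longrightarrow C.$$
The first map is a quasi-isomorphism on small isotypic components, so $H^\cdot(C)$ has no small types. Each $\operatorname{Tor}^H_i(N,P)$ has finite type and is killed by the annihilator of $X'$ in $Z_{U(\mathfrak g')}$. By Corollary 2 and Proposition 2, the truncation $C'=\tau^{\ge-j'}C$ lies in $\mathcal T(\mathfrak g',\mathfrak k)$.

By (9), the map $\operatorname{Ext}^{j'}_{\mathfrak g',\mathfrak k}(C',P_0)\to\operatorname{Ext}^{j'}_{\mathfrak g',\mathfrak k}(X',P_0)$ is surjective. In other words, the morphism $f:DC'\to DX'$ is surjective on the $K$-invariants of $H^{j'}$. By Lemma 4, $DC'\in\mathcal T(\mathfrak g',\mathfrak k)$.

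*Step 3: return to $\mathfrak g$.* The functor $\Phi Z=C_\cdot(\mathfrak a,Z\otimes V)$ is the derived left adjoint of $-\boxtimes V^*$. Projective $(\mathfrak g',\mathfrak k)$-modules are free over $U(\mathfrak a)$, so $\Phi$ also computes this adjoint for the categories of $\mathfrak k$-finite modules.

As a complex of $\mathfrak g'$-modules, $DX'$ is a shift of $DX\boxtimes V^*$. Hence $f$ factors through $\Phi(DC')\boxtimes V^*$. It follows that the image of $H^{j'}(\Phi DC')\to E^jX$ contains the entire $V$-isotypic component. Thus $M$ is a composition factor of $H^\cdot(\Phi DC')$.

It remains to see that $\Phi$ maps $\mathcal T(\mathfrak g',\mathfrak k)$ into $\mathcal T(\mathfrak g,\mathfrak k)$. Let $\mathfrak p'=\mathfrak p\oplus\mathfrak m_{\mathfrak a}\oplus\mathfrak n_{\mathfrak a}$ be the parabolic subalgebra of $\mathfrak g'$ defined by $\xi\ne0$. The right adjoint of $\Phi I_{\mathfrak p'}$ is
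$$Z\longmapsto C^\cdot(\mathfrak n,Z)\boxtimes\bigoplus_iH^i(\mathfrak n_{\mathfrak a},V^*)[-i].$$
Therefore $\Phi I_{\mathfrak p'}Y'\cong I_{\mathfrak p}Y''$, where the cohomology of $Y''$ consists of the modules
$$H_\cdot(\mathfrak m_{\mathfrak a},Y'\otimes H^i(\mathfrak n_{\mathfrak a},V^*)^*).$$
These lie in $\mathcal F(\mathfrak m,\mathfrak k\cap\mathfrak m)$ by Corollary 2. ∎

## 4. Construction and characterization of the modules $M(L)$

**4.1. Projective functors.** Projective functors are the direct summands of the functors $F\otimes-$, with $F$ finite dimensional, on modules which are locally finite over $Z_{U(\mathfrak g)}$ [BG]. Each projective functor $\Theta$ is exact and has a two-sided adjoint $\Theta^*$. By the Artin–Rees property, Ext groups between such modules agree with those computed among all $\mathfrak g$-modules.

Let $\mathcal J$ be the class of projective functors which kill all degenerate modules. It is closed under adjoints: if $X$ is degenerate, then $\operatorname{End}(\Theta^*X)=\operatorname{Hom}(\Theta\Theta^*X,X)=0$. Hence
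$$\operatorname{Ext}^\cdot_{\mathfrak g}(X,\Theta A)=0\qquad\text{for degenerate }X\text{ and }\Theta\in\mathcal J.\tag{10}$$
In particular, morphisms into $\Theta A$ are the same before and after passing to the Serre quotient.

**Lemma 5.** *For every module $A$ of finite length there are $\Theta\in\mathcal J$, a map $\Theta A\to A$ with degenerate cokernel, and a map $A\to\Theta^*A$ with degenerate kernel.*

*Proof.* Choose an ideal $\mathfrak z\subset Z_{U(\mathfrak g)}$ of finite codimension which kills $A$, and put $U_1=U(\mathfrak g)/\mathfrak zU(\mathfrak g)$. Consider the finitely generated Harish-Chandra bimodules killed by $\mathfrak z$ on the right. By [BG], they have finite length and projective covers, and the projective ones represent projective functors.

Let $J$ be the smallest ideal of $U_1$ for which $U_1/J$ is degenerate. Let $P\to J$ be a projective cover, and let $\Theta$ be the corresponding functor.

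Suppose that $P\otimes_{U_1}X\ne0$ for a degenerate $U_1$-module $X$. Then $P$ has a simple quotient killed on the right by $\operatorname{Ann}X$. This is also a quotient of $J$, contrary to the minimality of $J$. By exactness, $\Theta\in\mathcal J$.

The natural map $\Theta A\to A$ has image $JA$. The kernel of its adjoint is killed by $J$. ∎

**4.2. The Bruhat filtration.** Let $K$ now be the simply connected group with Lie algebra $[\mathfrak k,\mathfrak k]$, and let $B=TN$ be its Borel subgroup with $\operatorname{Lie}N=\mathfrak n_{\mathfrak k}$.

For $A\in\mathcal A$, the action of $\mathfrak k$ defines a flat connection on the bundle $K\times_TA$ over the affine variety $K/T$. The algebra $\mathfrak g$ acts on it by horizontal endomorphisms,
$$(xf)(k)=(\operatorname{Ad}(k)^{-1}x)f(k).$$
Thus the fibre at $k$ is the twisted module ${}^kA$. The de Rham complex $\Omega(A)$ has cohomology $R^\cdot\Gamma(A)$, see [DV], [MP].

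This description shows that $R^i\Gamma(A)$ is killed by $\operatorname{Ann}A$. It also shows that $R^i\Gamma$ commutes with tensoring by finite dimensional modules, compatibly with the action maps $F\otimes A\to A$ for adjoint submodules $F\subset U(\mathfrak g)$. Hence $R^i\Gamma$ commutes with projective functors.

The space $\operatorname{Hom}_{\mathfrak k}(V,R^i\Gamma A)=\operatorname{Ext}^i_{\mathfrak k,\mathfrak t}(V,A)$ is finite dimensional. So $R^i\Gamma A\in\mathcal F$ by Corollary 2.

**Proposition 4.** *Let $A=\Theta A_0$ with $\Theta\in\mathcal J$ and $A_0\in\mathcal A$. In the derived category of $\mathfrak g$-modules there is a triangle*
$$A[-2s]\longrightarrow\Omega(A)\longrightarrow Z$$
*with the following property. If $X$ is a finitely generated $\mathfrak g$-module on which $\mathfrak n_\xi$ acts locally nilpotently for some strictly dominant $\xi$, then $\operatorname{Ext}^i_{\mathfrak g}(X,Z)=0$ for $i\le2s+1$.*

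*Proof.* We first claim that
$$\operatorname{Ext}^i_{\mathfrak g}(X,{}^wA)=0\qquad\text{for }w\ne1,\ i\le2\ell(w)+1.\tag{11}$$
Since $\Theta$ is exact and kills degenerate modules, we may assume that $A_0$ is simple and nondegenerate. By Proposition 1, some strictly dominant $\xi'$ is adapted to $A_0$, and hence to $A$. Then $w\xi'$ is adapted to ${}^wA$.

By (10) and Theorem 1, $H^i(\mathfrak n_\xi,{}^wA)=0$ for $i\le2\ell(w)+1$. The module $X$ has a resolution by modules induced from finite dimensional nilpotent $\mathfrak n_\xi$-modules. This proves (11).

Stratify $K/T$ by the affine spaces $S_w=BwB/T$, of codimension $s-\ell(w)$. Let $\Omega_w$ be the de Rham complex of the connection restricted to $S_w$. The Gysin triangles build $\Omega(A)$ from the complexes $\Omega_w[2\ell(w)-2s]$.

On the closed stratum $S_1$, the action of $N$ on $A$ trivializes the connection, so $\Omega_1\cong A$. This gives the triangle, with $Z$ built from the terms with $w\ne1$.

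Parametrize $S_w$ by products $n'wn$, where $n\in N$ and $n'$ runs over a subgroup of $N$. Each term of $\Omega_w$ is a finite sum of copies of $\mathbf C[S_w]\otimes A$, with the $\mathfrak g$-action twisted by $n'wn$.

The action of $N$ on $A$ removes the twist by $n$. After extending scalars to $\mathbf C[S_w]$, the action of $N$ on $X$ removes the twist by $n'$ from the Ext groups. Hence $\operatorname{Ext}^i_{\mathfrak g}(X,-)$ takes each such copy to $\mathbf C[S_w]\otimes\operatorname{Ext}^i_{\mathfrak g}(X,{}^wA)$.

By (11), $\operatorname{Ext}^i_{\mathfrak g}(X,\Omega_w)=0$ for $i\le2\ell(w)+1$. The shift by $2\ell(w)-2s$ gives the assertion. ∎

**Proposition 5.** *If $L\in\mathcal A$ is simple, then each $R^i\Gamma(L)$ is semisimple, and $R^{s-j}\Gamma(L)\cong R^{s+j}\Gamma(L)$.*

*Proof.* We use Mochizuki's theorem [Mo, §19.4]. For the direct image of a semisimple algebraic holonomic $D$-module under a projective morphism of smooth varieties, the cohomology modules are semisimple and satisfy the hard Lefschetz theorem. For non-complete varieties one first takes the minimal extension to a compactification.

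By [BB], $L$ is the space of global sections of a simple twisted $D$-module $\mathcal L$ with dominant twist on the flag variety $\mathcal B$ of $\mathfrak g$. This $D$-module is $B$-equivariant, and it is holonomic by [P, Theorem 2.1]. Its inverse image under $(k,x)\mapsto k^{-1}x$ descends to a simple holonomic module $\widetilde{\mathcal L}$ on $K/B\times\mathcal B$.

Let $\pi$ be the projection to $\mathcal B$. The map $K/T\to K/B$ is an affine space bundle, so the de Rham description identifies $R^i\Gamma(L)$ with the global sections of $\mathcal H^{i-s}\pi_+\widetilde{\mathcal L}$.

We remove the twist by passing to the base affine space, and apply Mochizuki's theorem to $\pi$. For a dominant twist, the global sections of a simple $D$-module are simple or zero. Both assertions follow. ∎

We shall also use the spectral sequence
$$\operatorname{Ext}^p_{\mathfrak g,\mathfrak t}(X,Z)\otimes\Lambda^q\mathfrak t^*\Longrightarrow\operatorname{Ext}^{p+q}_{\mathfrak g}(X,Z).\tag{12}$$
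It shows that the absolute and relative Ext groups begin in the same degree and agree in that degree. From now on write $I=R^s\Gamma$.

**Proposition 6.** *Let $A=\Theta A_0$ and $A'=\Theta'A_0'$, with $\Theta,\Theta'\in\mathcal J$ and $A_0,A_0'\in\mathcal A$. Then $R^i\Gamma(A)=0$ for $i\neq s$, and*
$$\dim\operatorname{Ext}^i_{\mathfrak g,\mathfrak k}(IA',IA)=\dim\operatorname{Ext}^i_{\mathfrak g,\mathfrak t}(A',A)<\infty\qquad\text{for }i=0,1.\tag{13}$$

*Proof.* By Proposition 1, $A$ and $A'$ are finite extensions of modules $X$ as in Proposition 4. So the vanishing in that proposition holds with $A$ or $A'$ in place of $X$.

For the first assertion we may assume that $A_0$ is simple. Let $q$ be the least degree with $R^q\Gamma A\ne0$, if there is one. By Proposition 5, the greatest such degree is $2s-q$, and the two extreme modules are isomorphic.

By (6), (7) and (12), for any $(\mathfrak g,\mathfrak k)$-module $M$ the groups $\operatorname{Ext}^i_{\mathfrak g}(A,M)$ vanish for $i<q$. For $i=q$ the group is $\operatorname{Hom}_{\mathfrak g}(R^{2s-q}\Gamma A,M)$. Therefore
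$$\operatorname{Ext}^{2q}_{\mathfrak g}(A,\Omega(A))=\operatorname{Hom}_{\mathfrak g}(R^{2s-q}\Gamma A,R^q\Gamma A)\ne0.$$
Proposition 4 forces $q\ge s$. Hence the cohomology is concentrated in degree $s$.

Now let $A_0$ be arbitrary. The first map in Proposition 4 is a class $u\in\operatorname{Ext}^s_{\mathfrak g}(A,IA)$. The lower Ext groups vanish, so by (12) $u$ comes from a morphism $A\to IA[s]$ in the derived category of $(\mathfrak g,\mathfrak t)$-modules.

Apply Proposition 4 and (12) to the cone of this morphism. We obtain
$$\operatorname{Ext}^i_{\mathfrak g,\mathfrak t}(A',A)\cong\operatorname{Ext}^{s+i}_{\mathfrak g,\mathfrak t}(A',IA)\qquad\text{for }i=0,1.$$
By (6) and (7), the right side is $\operatorname{Ext}^i_{\mathfrak g,\mathfrak k}(IA',IA)$. The left side is finite dimensional, because $A'$ has a resolution by finitely generated projectives and $A$ has finite type. ∎

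**4.3. Proof of Theorems 2 and 3.**

*Exactness.* Let $A\in\mathcal A$ and $i\ne s$. By Proposition 6, every $\Theta\in\mathcal J$ kills $R^i\Gamma A$. By Lemma 5 this module is degenerate. Hence $I$ induces an exact functor $\overline I:\overline{\mathcal A}\to\overline{\mathcal F}$.

*Full faithfulness.* Let $L$ be simple and nondegenerate, and choose $\Theta\in\mathcal J$ with $\Theta L\ne0$. By (13), $\Theta IL=I\Theta L\neq0$. So $IL$ is not degenerate, and $\overline I$ is faithful.

By (10) and (13), $\overline I$ is then bijective on morphisms between objects of the form $\Theta A_0$. By Lemma 5, every object of $\overline{\mathcal A}$ is both a cokernel and a kernel of a morphism between such objects. Thus $\overline I$ is fully faithful.

*Simple modules.* For simple nondegenerate $L$, the module $IL$ is semisimple by Proposition 5. Its endomorphism algebra in $\overline{\mathcal F}$ is $\mathbf C$. It therefore has exactly one nondegenerate simple summand $M(L)$. Full faithfulness shows that $M(L)$ determines $L$.

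We already know that $\operatorname{Ann}L\subset\operatorname{Ann}M(L)$. Conversely, let $F\subset\operatorname{Ann}M(L)$ be a finite dimensional adjoint submodule. Then $\overline I$ kills the action map $F\otimes L\to L$. By faithfulness its image is degenerate, and so it is zero. Hence the annihilators agree.

*Exhaustion.* We argue by induction on $\dim\mathfrak g$. If $\mathfrak k$ is abelian, then $\Gamma$ is the identity and there is nothing to prove. Otherwise $0$ is singular and $\kappa(0)=\dim\mathfrak k$. By (1), a nondegenerate simple $M\in\mathcal F$ then has $d(M)>\dim\mathfrak k$.

By Proposition 3 and (6), $M$ is a composition factor of $R^\cdot\Gamma_{\mathfrak k,\mathfrak k'}(\operatorname{ind}_{\mathfrak p}Y)$. Here $\mathfrak p=\mathfrak p_\xi=\mathfrak m\oplus\mathfrak n$ is proper, $\mathfrak k'=\mathfrak k\cap\mathfrak m$, and $Y$ is simple with $\mathfrak k$-integral weights. After conjugating by $W_{\mathfrak k}$ we may assume that $\xi$ is dominant.

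The center of $\mathfrak m$ acts on $Y$ by scalars. We may therefore apply the induction hypothesis to $[\mathfrak m,\mathfrak m]$ and the projection of $\mathfrak k'$ to it.

If $\eta$ is singular for $\mathfrak k'$, then $\xi+\varepsilon\eta$ is singular for $\mathfrak k$. For small $\varepsilon>0$ it has centralizer $\mathfrak m\cap\mathfrak m_\eta$, and $\kappa(\xi+\varepsilon\eta)$ equals $\kappa(\eta)$ computed in the Levi pair. So by (2), $\operatorname{ind}_{\mathfrak p}$ takes degenerate $\mathfrak m$-modules to degenerate $\mathfrak g$-modules. In particular, $Y$ is nondegenerate.

By induction there is a simple weight module $L_Y$ such that $R^\cdot\Gamma_{\mathfrak k',\mathfrak t}(L_Y)$ consists, modulo degenerate modules, of one copy of $Y$ in one degree. The module $A=\operatorname{ind}_{\mathfrak p}L_Y$ belongs to $\mathcal A$.

The exact functor $\operatorname{ind}_{\mathfrak p}$ commutes with $R^\cdot\Gamma_{\mathfrak k',\mathfrak t}$. Hence the spectral sequence of $\Gamma=\Gamma_{\mathfrak k,\mathfrak k'}\circ\Gamma_{\mathfrak k',\mathfrak t}$, applied to $A$, has a single row modulo degenerate modules. It follows that $M$ is a composition factor of $R^\cdot\Gamma A$. Thus $M\cong M(L)$ for a composition factor $L$ of $A$. This completes the proof of Theorem 3.

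*Essential surjectivity.* The functor $\overline I$ is exact, fully faithful, and bijective on simple objects. By induction on length, its essential image is closed under subobjects and quotients. It remains to treat extensions.

Let $M$ be an extension of $\overline IA'$ by $\overline IA$ in $\overline{\mathcal F}$. Choose $\Theta\in\mathcal J$ so that $\Theta M\to M$ is surjective in $\overline{\mathcal F}$. The functor $\Theta$ factors through the Serre quotient, so $\Theta M$ is an extension of $I\Theta A'$ by $I\Theta A$ in $\mathcal F$.

The functor $I$ induces a map
$$\operatorname{Ext}^1_{\mathfrak g,\mathfrak t}(\Theta A',\Theta A)\longrightarrow\operatorname{Ext}^1_{\mathfrak g,\mathfrak k}(I\Theta A',I\Theta A).$$
It is injective by full faithfulness and (10), and hence bijective by (13). So $\Theta M$ lies in the image of $\overline I$, and so does its quotient $M$. This proves Theorem 2. ∎

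**4.4. Proof of Theorem 4.** If $\theta$ is nondegenerate, no non-zero degenerate module has generalized central character $\theta$. The projection onto this character therefore belongs to $\mathcal J$. Part a) follows from Theorem 2.

By a), the multiplicity in b) is $(-1)^s$ times the Euler characteristic of $\operatorname{Hom}_{\mathfrak t}(\Lambda^\cdot(\mathfrak k/\mathfrak t)\otimes V(\mu),L)$. Weyl's character and denominator formulas give the stated expression.

For c), apply Proposition 4 with $A=L$ and $X=U(\mathfrak g)/U(\mathfrak g)\mathfrak n_\xi$. The resulting isomorphism is induced by a morphism of complexes of $\mathfrak g$-modules, so it is $\mathfrak m_\xi$-linear. By Proposition 1, $L^{\mathfrak n_\xi}\ne0$ for some strictly dominant $\xi$. Whenever this space is non-zero, it is the simple top eigenspace of $\xi$, and the last assertion follows. ∎

## 5. Discussion and examples

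We begin with a numerical test. Let $n_\nu$ be the number of positive roots of $\mathfrak g$ which are integral on $\nu\in\mathfrak h^*$. The variety of a primitive ideal with central character $\theta_\nu$ has codimension at most $2n_\nu$ in the nilpotent cone, see [J]. Comparing with the dimension of $\mathcal E$, we find that $\theta_\nu$ is nondegenerate whenever
$$n_\nu<\min_{\xi\text{ singular}}\Big(\tfrac12(\dim\mathfrak m_\xi-\dim\mathfrak h)-\kappa(\xi)\Big).$$

The theorems have content for all sufficiently large embeddings of a simple $\mathfrak k$ in $\mathfrak g=s\ell(V)$. The conjugates of a root vector $e_\alpha$ span $\mathfrak k$, so $e_\alpha$ has rank at least $\dim(\mathfrak kV)/\dim\mathfrak k$ on $V$. If $\dim(\mathfrak kV)>(\dim\mathfrak k)^2$, every root of $\mathfrak k$ therefore has multiplicity greater than $\dim\mathfrak k$ in $\mathfrak g$. It follows that $\dim\mathcal E<2\dim\mathfrak n$ for a minimal compatible parabolic subalgebra $\mathfrak p=\mathfrak m\oplus\mathfrak n$. Hence no module $N_{\mathfrak p}(E)$ is degenerate.

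Now take $\mathfrak k=s\ell(3)$ and $V=S^N\mathbf C^3$, with $N\ge3$ and $n=\dim V=(N+1)(N+2)/2$. A non-zero singular $\xi$ has $N+1$ eigenspaces in $V$, and $\kappa(\xi)=3$.

Let $O\subset\mathfrak m_\xi$ have dimension at most $6$, and let $b_j$ be the size of its largest Jordan block on the $j$-th eigenspace. Then $\sum(b_j-1)\le3$. Every $x\in\overline O+\mathfrak n_\xi$ therefore satisfies $x^{N+4}=0$. The orbits of dimension at most $16$, which come from $\xi=0$, satisfy the same equation. Thus
$$\mathcal E\subset\{x\mid x^{N+4}=0\}.$$

Suppose that the coordinates of $\nu$ fall into $q$ classes modulo $\mathbf Z$. Every primitive ideal with central character $\theta_\nu$ is induced from a Levi subalgebra with $q$ blocks, see [J]. Its variety therefore contains an element with a Jordan block of size $q$. So Theorem 4 describes the entire category $\mathcal F^{\theta_\nu}$ as soon as the $n$ coordinates of $\nu$ occupy more than $N+4$ classes.

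This example also shows why the cuspidal weight modules of Mathieu are needed when $\mathfrak k$ is simple. The vector $\gamma=(N,1-N,-1)$ is the difference of exactly one ordered pair of weights of $V$, and the only differences proportional to it are $\pm\gamma$. A non-zero $\xi$ orthogonal to $\gamma$ is non-singular, and $[\mathfrak m_\xi,\mathfrak m_\xi]\simeq s\ell(2)$. After conjugation it is strictly dominant.

The cuspidal weight modules $Y$ of $\mathfrak m_\xi$ with $\mathfrak k$-integral weights depend on $n-2$ continuous parameters. The simple quotients $L$ of $\operatorname{ind}_{\mathfrak p_\xi}Y$ lie in $\mathcal A$, and their central characters also form a family of dimension $n-2$. The fundamental series has only $n-3$ continuous parameters. For very general $Y$, the simple module $M(L)$ is therefore not a subquotient of any fundamental series module.

The bound in the definition of $\mathcal E$ cannot be lowered in general. For the pair $(s\ell(3),so(3))$, the annihilator of a very general principal series module has a variety of dimension $6=2\kappa(0)$. No non-zero object of $\mathcal A$ has its central character.

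Finally, suppose that $\mathfrak k$ is non-abelian and is either symmetric or of full rank. Then every object of $\mathcal F$ is degenerate, and our theorems give no information. The classification of the degenerate simple modules for a general pair is not addressed here.
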